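\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\tb}{\bar t}
\newcommand{\lb}{\bar\lambda}

\begin{document}
\title{The critical visibility of the GHZ distribution\\ in the triangle network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Three parties each output one bit, and each pair of them shares an independent source of randomness. We determine how well they can imitate a common fair coin: the noisy GHZ distribution can be produced if and only if its visibility is at most $0.36214\ldots$, the largest root of $3v^4+28v^3+66v^2-36v+3$. This proves a conjecture of da Silva and Parisio.

The result follows from an extremal theorem for graphs. If the three edge densities of a tripartite graph equal $1/2$, then either its triangles or its independent transversal triples have density at most $0.26080\ldots$, and a weighted graph on nine vertices attains this bound.
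\end{abstract}

\section{Introduction}

Bell's theorem limits the correlations that can arise from a single classical source. Much less is known about networks of independent sources, where the set of attainable distributions is not convex. The basic example is the \emph{triangle network} \cite{BRGP,Fritz}, in which three parties share one source per pair and have no other means of communication.

These parties cannot all output the same fair coin \cite{Fritz,SA}. The law of such a coin is called the GHZ distribution, and it is a standard test for new methods \cite{WSF}. The quantitative question is how much noise makes it attainable. Suppose that with probability $v$, the \emph{visibility}, the three bits are a common fair coin, and that otherwise they are independent fair coins. How large can $v$ be?

Gisin et al.\ \cite{Gisin} proved that $v\le\sqrt2-1=0.414\ldots$, and computer calculations with the inflation technique later lowered this bound \cite{PK}. In the other direction there is a model with $v=0.3621\ldots$, see \cite{Gisin,SP}. On the basis of a numerical search, da Silva and Parisio \cite{SP} conjectured that this model is optimal. To our knowledge no matching upper bound has been proved. We prove one here.

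A model in the triangle network is the same thing as a weighted tripartite graph. Baber, Johnson and Talbot \cite{BJT} found the graphs that minimise the triangle density for given edge densities, and we adopt their strategy. One takes an extremal graph with as few vertices as possible and bounds its classes by a convexity argument. One then merges vertices in one class at the cost of splitting vertices in another, until only a short list of graphs remains. The convexity argument goes back to Bondy, Shen, Thomass\'e and Thomassen \cite{BSTT}, and was applied to networks by Rosset, Gisin and Wolfe \cite{RGW}. We also compress neighbourhoods, as was done in \cite{FKKT,HLNPS} to find graphs with many cliques and many independent sets. Our final list has three entries, and no computer search is needed.

Section 2 states the results. Section 3 checks the construction and Section 4 proves the upper bound. Section 5 describes some questions that remain open.

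\section{Definitions and results}

A distribution $P$ on $\{0,1\}^3$ is \emph{triangle-local} if it is the law of
\[
\bigl(f(\beta,\gamma),\,g(\alpha,\gamma),\,h(\alpha,\beta)\bigr)
\]
for some independent random variables $\alpha,\beta,\gamma$ and measurable functions $f,g,h$. Private randomness adds nothing, since a party may take it from one of its sources. For $v\in[0,1]$ the \emph{noisy GHZ distribution} is
\[
P_v(abc)=\begin{cases}(1+3v)/8,&\text{if }a=b=c,\\ (1-v)/8,&\text{otherwise.}\end{cases}
\]
Let $\omega=0.35091\ldots$ be the unique positive root of
\begin{equation}\label{omega}
\omega^6+6\omega^3+6\omega^2-1=(\omega+1)^2(\omega^4-2\omega^3+3\omega^2+2\omega-1)=0,
\end{equation}
and put
\[
m^*=\frac{1+\omega^3}{4}=0.26080\ldots,\qquad v^*=\frac{1+2\omega^3}{3}=0.36214\ldots.
\]
Then $m^*=(1+3v^*)/8$. Eliminating $\omega$ shows that $v^*$ is the largest root of $3v^4+28v^3+66v^2-36v+3$.

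\begin{theorem}\label{main}
The distribution $P_v$ is triangle-local if and only if $v\le v^*$.
\end{theorem}

A \emph{weighted tripartite graph} $(G,w)$ is a finite graph with three independent vertex classes $X,Y,Z$, together with non-negative vertex weights that sum to one on each class. Choose one vertex from each class independently according to $w$. The \emph{edge densities} $e_{YZ},e_{XZ},e_{XY}$ are the probabilities that the corresponding pairs are adjacent. We write $t$ for the probability that all three pairs are adjacent and $\tb$ for the probability that none is, and we set
\[
m(G,w)=\min\{t,\tb\}.
\]
We call $(G,w)$ \emph{balanced} if all three edge densities are $1/2$. The \emph{complement} of $G$ is obtained by exchanging edges and non-edges between different classes. Taking the complement preserves balance and exchanges $t$ with $\tb$.

\begin{lemma}\label{finite}
A distribution is triangle-local if and only if it is the joint law of the three adjacency indicators in some weighted tripartite graph.
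\end{lemma}

\begin{proof}
A weighted tripartite graph is exactly a model whose sources take finitely many values. So we must show that the sources can be made finite, which is a result of \cite{RGW}.

The conditional law of the outputs given $\alpha$ is a bounded random vector in $\mathbb R^8$ with mean $P$. The mean of such a vector is a convex combination of finitely many of its values. We may therefore replace $\alpha$ by a variable with finite range without changing $P$. Now do the same for $\beta$ and then for $\gamma$.
\end{proof}

Let $H$ be the graph whose classes each have three vertices, with indices $1,2,3$, where two vertices in different classes are adjacent if their indices sum to at most $3$.

\begin{theorem}\label{lower}
There is a balanced weighting of $H$, the same on each class, with $t=\tb=m^*$.
\end{theorem}

\begin{theorem}\label{upper}
Every balanced weighted tripartite graph satisfies $m(G,w)\le m^*$.
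\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
If $P_v$ is triangle-local then Lemma \ref{finite} gives a balanced graph with $t=\tb=(1+3v)/8$. By Theorem \ref{upper}, $v\le v^*$.

The distribution given by Theorem \ref{lower} is invariant under permutations of the parties, has unbiased bits, and gives probability $m^*$ to each of $000$ and $111$. These properties determine it, so it is $P_{v^*}$. If each party then flips its bit independently with probability $\epsilon\in[0,1/2]$, we obtain $P_v$ with $v=(1-2\epsilon)^2v^*$. This covers all $v\le v^*$.
\end{proof}

Theorem \ref{upper} assumes no symmetry between the parties. It therefore gives an inequality for all triangle-local distributions, which holds with equality for $P_{v^*}$.

\begin{corollary}
If $P$ is triangle-local and its three bits have means $p_1,p_2,p_3$, then
\[
\min\{P(000),P(111)\}\le m^*+\sum_{i=1}^3\bigl|p_i-\tfrac12\bigr|.
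\]
\end{corollary}

\begin{proof}
Using private randomness, party $i$ can make its bit unbiased by changing it on an event of probability $|p_i-1/2|$. Now apply Lemma \ref{finite} and Theorem \ref{upper}.
\end{proof}

\section{Proof of Theorem \ref{lower} (the construction)}

The model is the known one, and we verify it for completeness. In each class give the vertices with indices $1,2,3$ the weights $p,q,r$, where
\[
p=\frac{1-\omega+\omega^2}{2},\qquad r=\frac{\omega^2}{2p},\qquad q=1-p-r.
\]
Numerically $(p,q,r)\approx(0.386,0.454,0.159)$. The quartic factor in \eqref{omega} gives $p^2=\frac12-\omega$. Hence each edge density is
\[
p^2+2pq=2p-p^2-2pr=\tfrac12,
\]
and
\[
t=p^3+3p^2q=\frac{p(3-2p^2)}{4}=\frac{(1-\omega+\omega^2)(1+\omega)}{4}=m^*.
\]
Counting triples by their vertex in $Y$, and using $p(1-r)+qp=\frac12$, we also have
\[
t=\frac p2+qp^2,\qquad \tb=pr^2+q(1-p)^2+\frac r2=p(1-r)^2+qp^2-\frac r2.
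\]
Since $2p(1-r)=1-\omega$ and $2p(p+r)=(1-\omega)^2$, it follows that
\[
\tb-t=p(1-r)^2-\frac{p+r}{2}=0.\tag*{\qed}
\]

\section{Proof of Theorem \ref{upper} (the upper bound)}

Let $M$ be the supremum of $m(G,w)$ over all balanced graphs. Theorem \ref{lower} gives $M\ge m^*>0.26$. In Section \ref{props} we show that $M$ is attained and establish some properties of a smallest graph attaining it. In Section \ref{list} we show that such a graph has one of three types, and in Section \ref{specific} we examine each type.

\subsection{Properties}\label{props}

A class is \emph{nested} if its vertices can be listed so that each neighbourhood contains the next. A graph is \emph{nested} if all three of its classes are. We always index the vertices of a nested class in this order. Induced subgraphs and complements of nested graphs are nested.

We will use the following way of building a class. Suppose we are given the weighted classes $X$ and $Y$, the edges between them, and a function $d:X\cup Y\to[0,1]$. Cut $[0,1]$ at the values of $d$. Let the resulting intervals be the vertices of $Z$, weighted by their lengths, and join each $u\in X\cup Y$ to the intervals contained in $[0,d(u)]$. We call this \emph{rebuilding $Z$ from $d$}. The new class $Z$ is nested, and
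\begin{equation}\label{rebuild}
\begin{aligned}
t&=\sum_{xy\in E(G)}w(x)w(y)\min\{d(x),d(y)\},\\
\tb&=\sum_{xy\notin E(G)}w(x)w(y)\bigl(1-\max\{d(x),d(y)\}\bigr),
\end{aligned}
\end{equation}
where $x$ ranges over $X$ and $y$ over $Y$.

\begin{lemma}\label{compress}
For every balanced graph there is a nested balanced graph in which neither $t$ nor $\tb$ is smaller.
\end{lemma}

\begin{proof}
Let $d(u)$ be the weight of the neighbourhood of $u$ in $Z$, and rebuild $Z$ from $d$. This preserves the edge densities. In the original graph the common neighbours of $x$ and $y$ had weight at most $\min\{d(x),d(y)\}$, and their common non-neighbours had weight at most $1-\max\{d(x),d(y)\}$. So by \eqref{rebuild} neither $t$ nor $\tb$ decreases.

If $X$ or $Y$ was nested then $d$ is non-increasing along it, so it remains nested. Hence rebuilding the three classes in turn gives a nested graph.
\end{proof}

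\begin{lemma}\label{reduce}
In a balanced graph the weights on any one class can be changed so that at most four are positive, the graph remains balanced, and neither $t$ nor $\tb$ decreases.
\end{lemma}

\begin{proof}
Suppose the class is $X$. For each $x\in X$ take the point of $\mathbb R^4$ given by the values of $(e_{XY},e_{XZ},t,\tb)$ when $x$ has weight one. The actual values form a convex combination of these points, with the weights as coefficients.

Move this combination in the direction $(0,0,1,1)$ as far as the convex hull allows. The point reached lies in a face of dimension at most three. By Carath\'eodory's theorem it is a convex combination of at most four of the points, and we use the coefficients as new weights. The density $e_{YZ}$ is unaffected.
\end{proof}

By these two lemmas, $M$ is also the supremum over nested balanced graphs with at most four vertices in each class. There are finitely many underlying graphs, so the supremum is attained by compactness. We call a nested balanced graph \emph{extremal} if $m(G,w)=M$, and \emph{minimal} if it is extremal and has the fewest vertices among all extremal graphs. In a minimal graph every weight is positive.

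The following description of a nested graph will be useful. Identify each of $X$ and $Z$ with $[0,1]$, so that the vertices are consecutive intervals with lengths equal to their weights. The edges between $X$ and $Z$ then form a set $E\subseteq[0,1]^2$, whose area $|E|$ is $1/2$ if the graph is balanced. A vertex $y_i\in Y$ has neighbourhoods $[0,\xi_i]$ in $X$ and $[0,\zeta_i]$ in $Z$, where $\xi_i$ and $\zeta_i$ are non-increasing in $i$. Put
\[
R_i=[0,\xi_i]\times[0,\zeta_i],\qquad S_i=[\xi_i,1]\times[\zeta_i,1],\qquad Q=R_1\cap S_2.
\]
Then $|Q|=(\xi_1-\xi_2)(\zeta_1-\zeta_2)$ and
\begin{equation}\label{rect}
t=\sum_iw(y_i)\,|R_i\cap E|,\qquad \tb=\sum_iw(y_i)\,|S_i\setminus E|.
\end{equation}

\begin{lemma}\label{three}
Every class of an extremal graph has at least three vertices.
\end{lemma}

\begin{proof}
If $|Y|=1$ then $t\le\xi_1\zeta_1=1/4<M$. Suppose that $|Y|=2$, with weights $\eta$ and $1-\eta$. Balance gives
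\[
\eta|R_1|+(1-\eta)|R_2|=\eta|S_1|+(1-\eta)|S_2|=\tfrac14+\eta(1-\eta)|Q|.
\]
So by \eqref{rect},
\begin{align*}
t&\le\tfrac14+\eta(1-\eta)|Q|-\eta\,|Q\setminus E|,\\
\tb&\le\tfrac14+\eta(1-\eta)|Q|-(1-\eta)\,|Q\cap E|.
\end{align*}
Hence $(1-\eta)t+\eta\tb\le1/4<M$, a contradiction.
\end{proof}

Together with Lemma \ref{reduce}, this shows that every class of a minimal graph has three or four vertices. We call a vertex \emph{full} if it is adjacent to every vertex outside its class.

\begin{lemma}\label{fullempty}
No class of a minimal graph contains both a full vertex and an isolated vertex.
\end{lemma}

\begin{proof}
Otherwise subtract a small $\epsilon>0$ from the weights of both vertices, and divide all weights in their class by $1-2\epsilon$. The graph remains balanced. The new triangle density is
\[
\frac{t-\epsilon/2}{1-2\epsilon}=\frac14+\frac{t-1/4}{1-2\epsilon}>t,
\]
and $\tb$ increases in the same way. This contradicts extremality.
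\end{proof}

The next lemma plays the part of the Merge and Split operations of \cite{BJT}. Like the others, it holds for any ordering of the classes.

\begin{lemma}\label{merge}
Suppose that two vertices of $X$ in a minimal graph $G$ have the same neighbourhood in $Y$. Then $|X|=4$ and $|Z|=3$. Moreover there is a minimal graph $G'$, with classes $X',Y,Z'$ and $|Z'|=4$, whose subgraph on $X'\cup Y$ is obtained from that of $G$ on $X\cup Y$ by identifying two such vertices.
\end{lemma}

\begin{proof}
Since $X$ is nested we may take the two vertices $x,x'$ to be consecutive. Let $d(u)$ be the weight of the neighbourhood of $u$ in $Z$, so that \eqref{rebuild} holds in $G$. Replace $x$ and $x'$ by a single vertex with the same neighbourhood in $Y$, with weight $w(x)+w(x')$, and with $d$-value
\[
\frac{w(x)d(x)+w(x')d(x')}{w(x)+w(x')}.
\]
Now rebuild $Z$ from $d$. The resulting graph is nested and balanced. Each term in \eqref{rebuild} is concave in $d(x)$, so neither $t$ nor $\tb$ has decreased.

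Apply Lemma \ref{reduce} to the rebuilt class and delete its vertices of weight zero. This gives an extremal graph $G'$ with $|X'|=|X|-1$ and $|Z'|\le4$. Lemma \ref{three} gives $|X'|\ge3$, so $|X|=4$. The minimality of $G$ gives $|Z'|\ge|Z|+1$. Hence $|Z|=3$, $|Z'|=4$, and $G'$ is minimal.
\end{proof}

\subsection{The possible extremal graphs}\label{list}

Let $\Gamma$ be the graph with classes
\[
X=\{x_1,\dots,x_4\},\qquad Y=\{y_0,\dots,y_4\},\qquad Z=\{z_1,\dots,z_4\},
\]
where two vertices in different classes are adjacent if their indices sum to at most $4$.

\begin{lemma}\label{types}
After permuting the classes and possibly taking the complement, a minimal graph has one of the following types.
\begin{enumerate}
\item[(I)] $|Y|=3$, $\xi_3=0$ and $\zeta_1=1$.
\item[(II)] $|Y|=3$ and $\xi_3=\zeta_3=0$.
\item[(III)] It is obtained from $\Gamma$ by deleting $y_0$, or $y_4$, or both.
\end{enumerate}
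\end{lemma}

\begin{proof}
We begin with an observation. Suppose that $|Y|=3$, that the vertices of $X$ have at most three distinct neighbourhoods in $Y$, and that the same is true of $Z$. Lemma \ref{merge} gives $\xi_1>\xi_2>\xi_3$. If also $\xi_1<1$ and $\xi_3>0$ then $X$ would have four distinct neighbourhoods in $Y$. So $\xi_3=0$ or $\xi_1=1$, and likewise $\zeta_3=0$ or $\zeta_1=1$. Taking the complement exchanges the two alternatives, so the graph has type (I) or (II).

\medskip
\textit{Case 1: two vertices of some class have the same neighbourhood in another class.}\\
Name these classes $X$ and $Y$ respectively. By Lemma \ref{merge}, $|X|=4$ and $|Z|=3$. If $|Y|=3$ then the observation applies, so suppose that $|Y|=4$.

Since $|X|=4$, Lemma \ref{merge} shows that the vertices of $Y$ have distinct neighbourhoods in $Z$. These form a chain of four subsets of a three-element set. So $y_1$ is adjacent to all of $Z$ and $y_4$ to none of it.

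Now consider the minimal graph $G'$ of Lemma \ref{merge}, in which $|X'|=3$ and $|Z'|=4$. The same argument shows that $y_1$ is adjacent to all of $X'$ and $y_4$ to none of it. Hence in $G$ the vertex $y_1$ is full and $y_4$ is isolated, contradicting Lemma \ref{fullempty}.

\medskip
\textit{Case 2: no two vertices of a class have the same neighbourhood in another class.}\\
Consider two classes $U$ and $V$, and for each vertex of $U$ count its neighbours in $V$. These numbers are distinct. They include each of $1,\dots,|V|-1$, because consecutive vertices of $V$ have different neighbourhoods in $U$. So if $|U|=4$ and $|V|=3$ then $u_i$ is adjacent to $v_j$ exactly when $i+j\le4$. If $|U|=|V|=4$ then the adjacency rule is either $i+j\le4$ or $i+j\le5$, and taking the complement (and reversing the orders) exchanges these two rules.

If the class sizes are $3,3,3$ then the observation applies. If they are $4,3,3$ then the largest class contains a full vertex and an isolated vertex, which is impossible.

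If the sizes are $4,4,3$, let $Y$ be the smallest class. If they are $4,4,4$, two of the three pairs of classes have the same rule, and we let $Y$ be the class common to these pairs. In both cases we may take the complement so that the rule between $X$ and $Z$ is $i+j\le4$. If $|Y|=4$ and its rule is $i+j\le5$, we relabel its vertices $y_0,\dots,y_3$. The graph then has type (III).
\end{proof}

\subsection{Specific graphs}\label{specific}

For types (I) and (II) we write $p,q,r>0$ for the weights of $y_1,y_2,y_3$.

\begin{lemma}\label{typeI}
A nested balanced graph of type (I) has $m(G,w)\le1/4$.
\end{lemma}

\begin{proof}
Here $|R_3|=|S_1|=0$, so \eqref{rect} gives
\[
t\le\frac p2+q\xi_2\zeta_2,\qquad \tb\le\frac r2+q(1-\xi_2)(1-\zeta_2).
\]
Put $k=\frac12-p$ and $l=\frac12-r$, so that $k+l=q$. Also put $a=p(1-\xi_1)$ and $b=r\zeta_3$. Balance gives
\[
q\xi_2=k+a,\qquad q\zeta_2=k-b,\qquad q(1-\xi_2)=l-a,\qquad q(1-\zeta_2)=l+b.
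\]
In particular $k\ge b\ge0$ and $l\ge a\ge0$. Therefore
\[
l\bigl(t-\tfrac14\bigr)+k\bigl(\tb-\tfrac14\bigr)\le-kl+\frac{l(k+a)(k-b)+k(l-a)(l+b)}{q}=-ab\le0.
\]
Since $k$ and $l$ are non-negative and not both zero, the lemma follows.
\end{proof}

\begin{lemma}\label{typeII}
A nested balanced graph of type (II) has $m(G,w)\le m^*$.
\end{lemma}

\begin{proof}
Write $m=m(G,w)$. We may assume that $m>1/4$. Balance gives $p\xi_1+q\xi_2=p\zeta_1+q\zeta_2=\frac12$, and \eqref{rect} becomes
\[
t=p|R_1\cap E|+q|R_2\cap E|,\qquad \tb=p|S_1\setminus E|+q|S_2\setminus E|+\frac r2.
\]
We derive three inequalities. The first two are
\begin{align*}
t&\le\frac p2+q\xi_2\zeta_2,\\
\tb&\le p|S_1|+q|S_2|+\frac r2=p\xi_1\zeta_1+q\xi_2\zeta_2-\frac r2.
\end{align*}
For the third, the sets $R_1\cap E$ and $S_2\setminus E$ are disjoint, so their total area is at most
\[
|R_1|+|S_2|-|Q|=1-\xi_2-\zeta_2+\xi_1\zeta_2+\xi_2\zeta_1.
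\]
Hence
\begin{align*}
qt+p\tb&\le pq(1-\xi_2-\zeta_2+\xi_1\zeta_2+\xi_2\zeta_1)+q^2\xi_2\zeta_2+p^2(1-\xi_1)(1-\zeta_1)+\frac{pr}2\\
&=(p\xi_1+q\xi_2)(p\zeta_1+q\zeta_2)+p(p+q-1)+\frac{pr}2\\
&=\frac14-\frac{pr}2.
\end{align*}

Put $h=m-p/2$. Since $qt+p\tb\ge(1-r)m$, the third inequality gives
\begin{equation}\label{A}
rh\ge m-\tfrac14,
\end{equation}
and in particular $h>0$. Put $a=(\xi_1+\zeta_1)/2$ and $b=(\xi_2+\zeta_2)/2$. Then $0\le b\le a\le1$ and $pa+qb=\frac12$. By the AM--GM inequality the first two inequalities give
\begin{equation}\label{B}
m\le\frac p2+qb^2,\qquad m\le pa^2+qb^2-\frac r2.
\end{equation}

Now decrease $b$ and increase $a$, keeping $pa+qb=\frac12$. Since $a\ge b$ this does not decrease $pa^2+qb^2$. Stop as soon as $a=1$ or the first inequality in \eqref{B} becomes an equality. If $a=1$ then $p=\frac12-qb$, and \eqref{B} reads
\[
m-\tfrac14\le qb\bigl(b-\tfrac12\bigr),\qquad m-\tfrac14\le q(1-b)\bigl(\tfrac12-b\bigr).
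\]
The right-hand sides cannot both be positive. So we stop with $a<1$ and $qb^2=h$, and the second inequality in \eqref{B} then says that $pa^2\ge(1-q)/2$.

This has two consequences. First,
\begin{equation}\label{C}
\sqrt{qh}+\sqrt{(1-q)p/2}\le qb+pa=\tfrac12.
\end{equation}
Second, $qb=\frac12-pa\le\frac12-pa^2\le q/2$. Hence $b\le\frac12$ and $h\le q/4<qm$.

Define angles $\theta,\varphi,\delta\in(0,\pi/2)$ by
\[
h=m\sin^2\theta,\qquad q=\sin^2\varphi,\qquad 4m\cos^2\delta=1.
\]
Then $p/2=m\cos^2\theta$, and \eqref{C} says that $\cos(\varphi-\theta)\le\cos\delta$. Since $h<qm$ we have $\varphi>\theta$, and so $\varphi\ge\theta+\delta$. Also \eqref{A} says that $r\ge\sin^2\delta/\sin^2\theta$. Therefore
\[
\cos^2(\theta+\delta)\ge1-q=p+r\ge\frac{\cos^2\theta}{2\cos^2\delta}+\frac{\sin^2\delta}{\sin^2\theta}.
\]
Divide by $\cos^2\theta\cos^2\delta$, and write $s=\tan\theta$ and $\tau=\tan\delta$. We obtain
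\[
(1-s\tau)^2\ge\frac{(1+\tau^2)^2}{2}+\tau^2\Bigl(s+\frac1s\Bigr)^2.
\]
Rearranging and applying the AM--GM inequality once more,
\[
\frac12-3\tau^2-\frac{\tau^4}2\ge s\tau+s\tau+\frac{\tau^2}{s^2}\ge3\tau^{4/3}.
\]
Thus $u=\tau^{2/3}$ satisfies $u^6+6u^3+6u^2\le1$, so $u\le\omega$ by \eqref{omega}. Finally $m=(1+\tau^2)/4=(1+u^3)/4\le m^*$.
\end{proof}

For type (III) we use the Fritz John multiplier conditions \cite{John}, in the following form. Suppose that $w$ maximises $\min\{t,\tb\}$ among the balanced weightings of a fixed graph. Then there are $\lambda,\lb\ge0$ and real $\mu_X,\mu_Y,\mu_Z$, not all zero, with this property. Regard
\[
L=\lambda t+\lb\tb-\mu_Xe_{YZ}-\mu_Ye_{XZ}-\mu_Ze_{XY}
\]
as a polynomial in the vertex weights. Within each class, every vertex $u$ of positive weight maximises $\partial L/\partial w(u)$.

This is the usual statement for the problem of maximising $s$ subject to $s\le t$, $s\le\tb$ and balance. The five multipliers cannot all vanish, because the remaining active constraints, which say that $w$ is a weighting, have linearly independent gradients.

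\begin{lemma}\label{typeIII}
No minimal graph has type (III).
\end{lemma}

\begin{proof}
Regard such a graph as a weighting of $\Gamma$, and use the name of each vertex for its weight. All weights other than $y_0$ and $y_4$ are positive, and $y_0y_4=0$. This weighting maximises $\min\{t,\tb\}$ among the balanced weightings of $\Gamma$, so we have multipliers as above.

Put $x_0=z_0=0$. For a class $V$ with weights $v_i$, let
\[
c_V=\lambda v_0-\lb v_4-\mu_V.
\]
For $j=1,2,3$ the neighbourhoods of $x_{4-j}$ and $x_{5-j}$ differ only in $y_j$ and $z_j$. Let $D_j=\partial L/\partial x_{4-j}-\partial L/\partial x_{5-j}$. Listing the triangles and independent triples through these two vertices gives
\begin{align*}
\frac{D_1}{y_1z_1}&=\lambda+\frac{c_Y}{y_1}+\frac{c_Z}{z_1},\\
\frac{D_2}{y_2z_2}&=\lambda+\frac{c_Y+\lambda y_1-\lb y_3}{y_2}+\frac{c_Z+\lambda z_1-\lb z_3}{z_2},\\
\frac{D_3}{y_3z_3}&=-\lb+\frac{c_Y+\lambda y_1}{y_3}+\frac{c_Z+\lambda z_1}{z_3}.
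\end{align*}
The same formulas hold with the classes permuted. We have $D_2=D_3=0$ for all three classes, and $D_1=0$ for $X$ and $Z$. For $Y$ we have $D_1\ge0$, with equality if $y_4>0$.

The three equations $D_3=0$ give $c_V+\lambda v_1=\lb v_3/2$ for every class $V$. The three equations $D_2=0$ then give
\[
\lambda v_2=\lb v_3,\qquad c_V=\lambda\Bigl(\frac{v_2}{2}-v_1\Bigr).
\]
If either of $\lambda,\lb$ were zero then both would be, and so would every $c_V$ and every $\mu_V$. Hence both are positive, and the ratio $\kappa=v_3/v_2$ is the same in every class.

Put $\rho_V=v_2/v_1$. The conditions on $D_1$ become
\[
\rho_Y+\rho_Z=2,\qquad\rho_X+\rho_Y=2,\qquad\rho_X+\rho_Z\ge2.
\]
Thus $\rho_X=\rho_Z\ge1\ge\rho_Y$, and all three equal one if $y_4>0$.

\medskip
\textit{Case 1: $y_4=0$.}\\
Let $\sigma_V=v_1+v_2+v_3$ and $n_V=\sigma_V/v_2=1/\rho_V+1+\kappa$. Among the vertices with indices $1,2,3$ in two classes $U$ and $V$, the non-adjacent pairs have indices $(2,3)$, $(3,2)$ and $(3,3)$. So the edges among these vertices have total weight $\sigma_U\sigma_V\pi_{UV}$, where
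\[
\pi_{UV}=1-\frac{2\kappa+\kappa^2}{n_Un_V}.
\]
Since $n_Y\ge n_Z$ we have $\pi_{XY}\ge\pi_{XZ}$. Also $\sigma_X\sigma_Z\pi_{XZ}=e_{XZ}=\frac12$ and $\sigma_Z<1$, so $\sigma_X\pi_{XZ}>\frac12$. But then
\[
e_{XY}=y_0+(1-y_0)\sigma_X\pi_{XY}>\tfrac12,
\]
a contradiction.

\medskip
\textit{Case 2: $y_4>0$.}\\
Now $y_0=0$, and in every class $(v_1,v_2,v_3)$ is proportional to $(1,1,\kappa)$. The three edge densities are equal, so the constants of proportionality are equal too. Thus every class has weights
\[
(v_1,v_2,v_3,v_4)=(a,\;a,\;\sigma-2a,\;1-\sigma)
\]
for some $a$ and $\sigma>2a$. The edge density is $2a\sigma$, so $\sigma=1/(4a)$ and $a^2<1/8$. We have
\begin{align*}
t&=8a^3+3a^2(\sigma-2a)=2a^3+\frac{3a}4,\\
\tb&=(1-2a)^3+3a(1-2a)^2+3a(1-\sigma)^2=4a^3+\frac3{16a}-\frac12.
\end{align*}
For $0<a<1/\sqrt8$ the first function is increasing and the second is decreasing. At $a=0.28$ their values are $0.2539\ldots$ and $0.2574\ldots$. Hence $\min\{t,\tb\}<0.26<M$, a contradiction.
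\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Take a minimal graph. By Lemma \ref{types} we may assume that it has type (I), (II) or (III). Since $M>1/4$, Lemma \ref{typeI} excludes the first type, and Lemma \ref{typeIII} excludes the third. So it has type (II), and Lemma \ref{typeII} gives $M\le m^*$.
\end{proof}

\section{Conjectures}

Theorem \ref{upper} gives one point on the trade-off curve between $P(000)$ and $P(111)$. We expect that for symmetric distributions the whole curve comes from $H$. Conjectural descriptions of the boundary of the symmetric triangle-local set have been obtained numerically in \cite{SPP}.

\begin{conjecture}
Let $P$ be a triangle-local distribution with unbiased bits that is invariant under permutations of the parties. Then there is a balanced weighting of $H$ or of its complement, the same on each class, with $t\ge P(111)$ and $\tb\ge P(000)$.
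\end{conjecture}

Da Silva and Parisio \cite{SP} also conjectured a value for the critical visibility of the W distribution, which is uniform on $\{100,010,001\}$. We have not proved this. The convexity argument still bounds the sizes of the classes, but compression favours agreement between the parties, so there is no reason for an extremal graph to be nested.

Finally, our argument applies only to classical sources. It would be interesting to know whether quantum sources can produce $P_v$ for some $v>v^*$.

\end{document}
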